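\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\rhof}{\varrho}
\newcommand{\ICT}{\mathrm{ICT}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{Beyond Interference-Linear Surrogates: Minimax Optimality of the Interference-Conjugate Transform in Multi-Stream Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\markboth{Draft}{Minimax Optimality of the Interference-Conjugate Transform}

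\maketitle

\begin{abstract}
The interference-conjugate transform (ICT), introduced by Khan in 2026, is the tightest lower bound on the rate of a single-stream link among the bounds that are linear in the interference. In this paper, we remove both restrictions. We first show that the transform and its tightness theorem hold in closed form for any number of antennas and streams. We then compare the ICT with \emph{every} separable surrogate of the weighted sum rate, and with every monotone simultaneous update, in which a link uses only its own channel, its own transmit and interference covariances, and the aggregate interference price that it pays. We determine the exact upper envelope of these surrogates and prove that the envelope and the ICT surrogate have the same maximum and the same maximizers. Hence, whenever the unconstrained ICT step is feasible, it certifies the largest ascent that any local method can certify, and it is the only step that does so. At a stationary anchor, the ICT surrogate dominates all local surrogates pointwise. We also show that unconditional pointwise dominance is false and that no tightest local surrogate exists. What holds under arbitrary power constraints is a rigidity theorem: a local method that matches the ICT on one family of single-antenna links is dominated by the ICT on every link. The main proof constructs a worst-case network in which the required bound becomes the data-processing inequality for Gaussian distributions.
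\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{eighted} sum-rate (WSR) maximization with interference treated as noise underlies most algorithms for power control and precoding. In a multiple-input multiple-output (MIMO) network it reads
\begin{equation}
\max_{Q_j\in\cQ_j}\ f(\mathbf Q)=\sum_{i}w_i\log\det\big(I+B_i^{-1}S_i\big),
\label{eq:wsr}
\end{equation}
where $S_i$ and $B_i$ are the signal and interference-plus-noise covariances that the transmit covariances $\mathbf Q=(Q_1,\dots,Q_L)$ produce at receiver $i$. The problem is NP-hard \cite{LuoZhang08}. The standard methods, namely the weighted minimum mean-squared error (WMMSE) algorithm \cite{Christensen08,Shi11} and fractional programming (FP) \cite{ShenYuI,ShenMFP19}, proceed by minorization--maximization (MM). They bound $f$ from below by a sum of per-link functions, so that all links can update simultaneously without decreasing $f$.

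Several papers of 2026 tighten this bound. Surrogate-enhanced FP (SEFP) \cite{Jiao26a} and XMMSE \cite{YangZhao26} improve on FP and WMMSE, and Jiao \emph{et al.} \cite{Jiao26b} extend SEFP to $\log\det$ rates, where it has the same surrogate as XMMSE. Khan \cite{Khan26} notes that these bounds are all linear in the interference, and proves that for one stream the family of such bounds has a greatest member, the interference-conjugate transform (ICT). The multi-stream case is left open there.

Linearity in the interference is sufficient for a separable update, but it is not necessary. A link could, for instance, pay a surcharge for changing its covariance, which would allow other links to take bolder steps. The tightness theorem of \cite{Khan26} does not apply to such methods. We therefore ask: \emph{with any number of streams, and with no assumption on the form of the surrogate, can a method that uses the same information as the ICT guarantee more?}

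\subsection{Contributions}
Our results are as follows.
\begin{itemize}
\item \textbf{Any number of streams (Theorems~\ref{thm:ict} and \ref{thm:tightest}).} The conjugate of the $\log\det$ rate in the interference covariance is $\tr\Om(K^{1/2}SK^{1/2})$, where $K$ is the price matrix and $\Om$ is the scalar function of \cite{Khan26}. The resulting surrogate dominates those of WMMSE, matrix FP, XMMSE and matrix SEFP.
\item \textbf{The envelope of all local surrogates (Theorem~\ref{thm:env}).} We give an exact formula for the pointwise supremum of all separable minorizers built from local information.
\item \textbf{Minimax optimality (Theorem~\ref{thm:main}).} This is our main result. The envelope and the ICT surrogate always have the same maximum and the same maximizers over all covariances, and at a stationary anchor they coincide. Consequently, the ICT step is the unique best local step for a link with a slack budget, and for every link under a power cost or a network-wide budget (Corollary~\ref{cor:models}). In power control, no smooth local MM method has a better asymptotic rate (Corollary~\ref{cor:rate}).
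\item \textbf{Binding budgets (Proposition~\ref{prop:siso} and Theorem~\ref{thm:rigid}).} For single-antenna links we compute the envelope in closed form. It is maximized by the ICT step on every power interval, but it can lie strictly above the ICT surrogate. For arbitrary links and constraints, any gain over the ICT must be paid for by a loss on a single-antenna link with a slack budget. In particular, there is no tightest local surrogate.
\end{itemize}

\subsection{Related Work, Organization and Notation}
The ingredients of Section~\ref{sec:ict} are largely known. The convexity of the rate in the noise covariance is due to Diggavi and Cover \cite{DiggaviCover01}. The matrix that attains the conjugate is the worst-case jamming covariance of \cite[Lemma~1]{Gao14}. The maximizer of the surrogate is the saddle point given by Chen and You \cite[Lemma~1]{ChenYou13}, who build on the minimax duality of Yu \cite{Yu06}. It is the update of their iterative minimax algorithm and of the Dual Link algorithm \cite{Li16}, whose monotonicity proofs contain the lower bound in max--min form. The ICT power-control update of \cite{Khan26} is its single-antenna case. Thus we propose no new algorithm, and Theorem~\ref{thm:tightest} follows by Khan's argument once Theorem~\ref{thm:ict} is available.

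To our knowledge, the converse results of Sections~\ref{sec:local} and \ref{sec:binding} are new even for single-antenna links. Their information model is the one used by interference pricing \cite{Huang06,Alvarado13} and by the Dual Link algorithm. Aggarwal \emph{et al.} \cite{Aggarwal09} prove limits for decisions based on a local view of the network, but their criterion is the sum capacity rather than the progress of an iteration.

Section~\ref{sec:prelim} defines the model and the class of local methods. Section~\ref{sec:ict} treats the multi-stream transform, Section~\ref{sec:local} its optimality among local methods, and Section~\ref{sec:binding} binding budgets. Logarithms are natural, $\|\cdot\|$ is the spectral norm, $\dagger$ denotes the pseudo-inverse, and scalar functions act on Hermitian matrices through their eigenvalues. A bar marks a value at the anchor, that is, at the current iterate.

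\section{Preliminaries}
\label{sec:prelim}
\subsection{Problem Formulation}
A \emph{network} consists of finitely many links with weights $w_i>0$, channels $H_{ij}\in\C^{n_i\times m_j}$ from transmitter $j$ to receiver $i$, noise covariances $N_i\succ0$, and feasible sets $\cQ_j$ of positive semidefinite matrices. The sets $\cQ_j$ are arbitrary; for example, they may limit the power and the number of streams. In \eqref{eq:wsr},
\begin{equation*}
S_i=H_{ii}Q_iH_{ii}^H,\qquad B_i=N_i+\sum_{j\ne i}H_{ij}Q_jH_{ij}^H .
\end{equation*}
We write $R(S,B)=\log\det(B+S)-\log\det B$ for the rate. At an anchor $\bar{\mathbf Q}$, the price charged by receiver $i$ and the aggregate price paid by transmitter $j$ are
\begin{equation}
K_i=\bar B_i^{-1}-(\bar B_i+\bar S_i)^{-1},\qquad
C_j=\sum_{i\ne j}w_iH_{ij}^HK_iH_{ij}.
\label{eq:prices}
\end{equation}

\subsection{Benchmark Surrogates and Local Methods}
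With a precoder $V$ and $Q=VV^H$, the per-link surrogates of WMMSE, matrix FP, XMMSE and matrix SEFP all have the form
\begin{equation}
\phi(V)-\tr(KB),
\label{eq:bench}
\end{equation}
with $\phi$ quadratic and $K$ fixed at the anchor; see \cite{Shi11,ShenMFP19} and \cite[Thm.~2 and Sec.~IV]{Jiao26b}. Summing \eqref{eq:bench} over the links gives a separable surrogate, in which link $j$ needs only its \emph{state}
\begin{equation*}
\sigma_j=(w_j,\ H_{jj},\ \bar Q_j,\ \bar B_j,\ C_j,\ \cQ_j).
\end{equation*}
For a single state we drop the indices and write $\sigma=(w,H,\bar Q,\bar B,C,\cQ)$, $S=HQH^H$ and $K=\bar B^{-1}-(\bar B+\bar S)^{-1}$. Here $\bar Q\in\cQ$, $\bar B\succ0$ and $C\succeq0$. We keep this information structure and discard every other property of the benchmarks.

\begin{definition}[Valid rule]
\label{def:rule}
A \emph{valid rule} assigns to each state a function $\varphi(\cdot\,;\sigma):\cQ\to[-\infty,\infty)$ with $\varphi(\bar Q;\sigma)=0$, such that
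\begin{equation*}
f(\mathbf Q)-f(\bar{\mathbf Q})\ \ge\ \sum_j\varphi(Q_j;\sigma_j)
\end{equation*}
for every network, every anchor and every feasible $\mathbf Q$.
\end{definition}

\begin{definition}[Certified update]
\label{def:update}
A \emph{certified update} assigns to each state a new covariance $u(\sigma)\in\cQ$ and a certified ascent $g(\sigma)\ge0$, such that for every network and every anchor,
\begin{equation*}
f\big(u(\sigma_1),\dots,u(\sigma_L)\big)-f(\bar{\mathbf Q})\ \ge\ \sum_jg(\sigma_j).
\end{equation*}
\end{definition}

No concavity, continuity or computability is required, and the dependence on $C$ is arbitrary. Maximizing a valid rule gives a certified update, but a certified update need not come from a surrogate. A surrogate written for precoders is covered by taking its supremum over $\{V:VV^H=Q\}$. The state may also include the current precoder, which changes none of the proofs. Some restriction on information is needed, since a method that sees the whole network can move directly to a global optimum.

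\subsection{A Data-Processing Inequality}
We use Ostrowski's theorem \cite[Thm.~4.5.9, Cor.~4.5.11]{HornJohnson}. If $E$ is Hermitian and $A$ is square, then the increasingly ordered eigenvalues satisfy $\lambda_k(AEA^H)=\theta_k\lambda_k(E)$, where $\theta_k$ lies between the smallest and the largest squared singular value of $A$.

For $X,Y\succ0$ of size $r$, let
\begin{equation*}
d(X\|Y)=\tr(Y^{-1}X)-\log\det(Y^{-1}X)-r .
\end{equation*}
This is the relative entropy of two centered complex Gaussian distributions. It is non-negative and vanishes only for $X=Y$. The next lemma is a standard fact, which we state with the constant that we need.

\begin{lemma}
\label{lem:dpi}
Let $G$ be square and $N_0\succeq0$, and put $X'=GXG^H+N_0$ and $Y'=GYG^H+N_0$. If $Y'\succ0$, then
\begin{equation*}
d(X'\|Y')\le\alpha\,d(X\|Y),\qquad\alpha=\|Y'^{-1/2}GY^{1/2}\|^2 .
\end{equation*}
Here $\alpha\le1$, and $\alpha<1$ if $N_0\succ0$.
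\end{lemma}
\begin{IEEEproof}
Let $A=Y'^{-1/2}GY^{1/2}$, $E=Y^{-1/2}XY^{-1/2}-I$ and $\psi(x)=x-\log(1+x)$. Then $d(X\|Y)=\tr\psi(E)$ and $d(X'\|Y')=\tr\psi(AEA^H)$. Since $\psi$ is convex and non-negative with $\psi(0)=0$, we have $\psi(\theta x)\le\alpha\psi(x)$ for $0\le\theta\le\alpha\le1$. Ostrowski's theorem gives the inequality. The bounds on $\alpha$ follow from $AA^H=I-Y'^{-1/2}N_0Y'^{-1/2}$.
\end{IEEEproof}

\section{The Multi-Stream Interference-Conjugate Transform}
\label{sec:ict}
\subsection{The Transform}
As in \cite{Khan26}, let $\rhof(s)$ be the non-negative solution of $\rhof^2/(1+\rhof)=s$, and let $\Om=\log(1+\rhof)+\rhof/(1+\rhof)$. Then $\Om(0)=0$ and $\Om'=1/\rhof$. For $K,S\succeq0$ and $B\succ0$, define
\begin{align}
\Phi(K,S)&=\tr\Om\big(K^{1/2}SK^{1/2}\big),\notag\\
\ell_K(S,B)&=R(S,B)+\tr(KB)-\Phi(K,S).
\label{eq:loss}
\end{align}
We call $\ell_K$ the \emph{loss}. For invertible $P$, each term of \eqref{eq:loss} is invariant under the change of receive coordinates
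\begin{equation}
(S,B,K)\mapsto(PSP^H,\ PBP^H,\ P^{-H}KP^{-1}).
\label{eq:cong}
\end{equation}

\begin{theorem}[Multi-stream ICT]
\label{thm:ict}
For $K,S\succeq0$ of any rank,
\begin{equation}
\inf_{B\succ0}\big[R(S,B)+\tr(KB)\big]=\Phi(K,S).
\label{eq:conj}
\end{equation}
Moreover, $\ell_K(S,B)=0$ if and only if $K=B^{-1}-(B+S)^{-1}$. Hence
\begin{equation}
R(S,B)=\max_{K\succeq0}\big[\Phi(K,S)-\tr(KB)\big],
\label{eq:ict}
\end{equation}
with a unique maximizer, and $R$ and $\ell_K$ are convex in $B$.
\end{theorem}
\begin{IEEEproof}
Suppose that $K=B_1^{-1}-(B_1+S)^{-1}$ for some $B_1\succ0$. For every $B\succ0$, expanding the definitions gives
\begin{multline*}
R(S,B)+\tr(KB)-R(S,B_1)-\tr(KB_1)\\
=d(B\|B_1)-d(B+S\|B_1+S),
\end{multline*}
which is non-negative by Lemma~\ref{lem:dpi}. Thus $B_1$ attains the infimum in \eqref{eq:conj}. Conversely, the gradient vanishes at any minimizer $B_1\succ0$, and this gives $K=B_1^{-1}-(B_1+S)^{-1}$.

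Now let $K,S\succ0$. By \eqref{eq:cong} we may take $K=I$. Put $T=\rhof(S)$ and $B_1=(I+T^{-1})^{-1}$. Then $B_1+S=T$ and $B_1^{-1}-T^{-1}=I$, so the infimum equals $\log\det(I+T)+\tr B_1=\tr\Om(S)$.

For general $K$ and $S$, apply this case to $K+\epsilon I$ and $S+\epsilon I$. Letting $\epsilon\to0$ at fixed $B$ proves ``$\ge$'' in \eqref{eq:conj}. The infimum is monotone in $K$ and $S$, so it is at most $\Phi(K+\epsilon I,S+\epsilon I)$, which proves ``$\le$''. The remaining claims follow from \eqref{eq:conj} and the characterization of the minimizers.
\end{IEEEproof}

\subsection{Tightness}
\begin{theorem}[Tightest interference-linear minorizer]
\label{thm:tightest}
Let $K$ be Hermitian, and let $\phi$ be a real function on a non-empty set of precoders. Write $S_V=HVV^HH^H$, and assume that $\phi(V)-\tr(KB)\le R(S_V,B)$ for all $V$ and all $B\succ0$.
(i) Then $K\succeq0$, and $\phi(V)\le\Phi(K,S_V)$ for all $V$.
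(ii) If the assumed bound is an equality at $(\bar V,\bar B)$, then $K=\bar B^{-1}-(\bar B+S_{\bar V})^{-1}$.
\end{theorem}
\begin{IEEEproof}
The rate is bounded along $B=I+txx^H$ as $t\to\infty$, so $x^HKx\ge0$ for all $x$. Taking the infimum over $B$ then gives (i). In (ii), part (i) forces $\ell_K(S_{\bar V},\bar B)=0$, and Theorem~\ref{thm:ict} applies.
\end{IEEEproof}

For single-antenna links this is \cite[Thm.~2]{Khan26}. By \eqref{eq:bench}, all four benchmarks charge the prices \eqref{eq:prices} and are dominated by the ICT for every number of streams.

\subsection{The ICT Rule and Its Maximizer}
Define
\begin{equation}
\varphi_{\ICT}(Q;\sigma)=w\big[\Phi(K,S)-\Phi(K,\bar S)\big]-\tr\big(C(Q-\bar Q)\big).
\label{eq:phiict}
\end{equation}
The losses vanish at the anchor, and $\sum_iw_i\tr(K_i(B_i-\bar B_i))=\sum_j\tr(C_j(Q_j-\bar Q_j))$. Hence, in every network,
\begin{equation}
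f(\mathbf Q)-f(\bar{\mathbf Q})=\sum_j\varphi_{\ICT}(Q_j;\sigma_j)+\sum_iw_i\ell_{K_i}(S_i,B_i).
\label{eq:master}
\end{equation}
In particular, $\varphi_{\ICT}$ is a valid rule.

\begin{proposition}[The step of \cite{ChenYou13,Li16}]
\label{prop:step}
If $C\succ0$, the unique maximizer of $\varphi_{\ICT}$ over $Q\succeq0$ is
\begin{equation}
Q^+=w\big[C^{-1}-(C+wH^HKH)^{-1}\big],
\label{eq:step}
\end{equation}
and $\rank Q^+\le\rank\bar Q$.
\end{proposition}
\begin{IEEEproof}
The matrices $KHQH^H$ and $QH^HKH$ have the same non-zero eigenvalues, so $\Phi(K,S)=\Phi(Q,H^HKH)$. Apply \eqref{eq:ict} with $(H^HKH,C/w,Q)$ in place of $(S,B,K)$. Finally, $\rank Q^+\le\rank K=\rank\bar S\le\rank\bar Q$.
\end{IEEEproof}

A budget $\tr Q\le P$ is enforced, as usual, by adding a multiplier $\eta I$ to $C$.

\section{Optimality Among All Local Methods}
\label{sec:local}
\subsection{The Envelope}
A link cannot tell its own network from any other network that gives it the same state. In particular, its interferers may be copies of itself that take the same step. The interference from such copies is described by a completely positive map $\Lambda(X)=\sum_{l=1}^qG_lXG_l^H$, with adjoint $\Lambda^*(K)=\sum_lG_l^HKG_l$. We call $\Lambda$ \emph{compatible} with $\sigma$ if
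\begin{equation}
\Lambda(\bar Q)\prec\bar B,\qquad w\Lambda^*(K)\preceq C.
\label{eq:compat}
\end{equation}
The zero map is always compatible. For $Q\succeq0$, put $B_\Lambda=\bar B+\Lambda(Q-\bar Q)\succ0$ and
\begin{equation}
\cE(Q;\sigma)=\varphi_{\ICT}(Q;\sigma)+w\inf_{\Lambda\ \text{compatible}}\ell_K(S,B_\Lambda).
\label{eq:env}
\end{equation}

\begin{theorem}[Envelope of all valid rules]
\label{thm:env}
Let $\sigma$ be a state and $Q\in\cQ$.
(i) Every valid rule satisfies $\varphi(Q;\sigma)\le\cE(Q;\sigma)$, and every certified update satisfies $g(\sigma)\le\cE(u(\sigma);\sigma)$.
(ii) Some valid rule satisfies $\varphi(Q;\sigma)=\cE(Q;\sigma)$.
\end{theorem}

The proof uses single-antenna links in the state $\sigma_0=(1,1,1,1,0,[0,1])$, which we call \emph{passive}. A certified update must leave them unchanged. Indeed, a network with one such link gives $0\le g(\sigma_0)\le\log(1+u(\sigma_0))-\log2$, so that $u(\sigma_0)=1$ and $g(\sigma_0)=0$.

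\begin{lemma}[Padding]
\label{lem:pad}
Fix a network, an anchor, a point $\mathbf Q$, matrices $E_j\succeq0$ and $\epsilon>0$. Passive links can be added so that each $C_j$ increases by $E_j$ and the states are otherwise unchanged. Moreover, if the original links move to $\mathbf Q$ and the added links keep their power, the added links have total loss less than $\epsilon$.
\end{lemma}
\begin{IEEEproof}
Write $E_j$ as a sum of matrices $ee^H$. For each $e$, add $M$ links that interfere with no receiver and hear only transmitter $j$, through the channel $\sqrt{2/M}\,e^H$. Give them the noise power $1-(2/M)e^H\bar Q_je$, which is positive for large $M$. Each has state $\sigma_0$ and charges the price $1/2$, so together they add $ee^H$ to $C_j$. At $\mathbf Q$ their interference-plus-noise power is $b=1+O(1/M)$. Since $\ell_{1/2}(1,b)=O((b-1)^2)$, the total loss is $O(1/M)$.
\end{IEEEproof}

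\begin{IEEEproof}[Proof of Theorem~\ref{thm:env}]
(i) Let $\Lambda$ be compatible, with matrices $G_1,\dots,G_q$. Take $k=q+1$ copies of the link, indexed modulo $k$. Let receiver $i$ hear transmitter $i+l$ through $G_l$, and give it the noise covariance $\bar B-\Lambda(\bar Q)\succ0$. Every copy then sees $\bar B$ and pays $w\Lambda^*(K)$. Padding with $C-w\Lambda^*(K)$ puts every copy in the state $\sigma$.

Move all copies to $Q$ and leave the passive links unchanged. By \eqref{eq:master}, $f$ changes by at most
\begin{equation*}
k\big[\varphi_{\ICT}(Q;\sigma)+w\ell_K(S,B_\Lambda)\big]+\epsilon .
\end{equation*}
For a valid rule, the change is at least $k\varphi(Q;\sigma)$. For a certified update, with $Q=u(\sigma)$, it is at least $kg(\sigma)$. Let $\epsilon\to0$ and take the infimum over $\Lambda$.

(ii) Define a rule that equals $\cE(Q;\sigma)$ at the given pair $(Q,\sigma)$, equals $0$ at the anchor of every state, and equals $-\infty$ elsewhere. This is consistent because $\cE(\bar Q;\sigma)=0$. To check validity, we need only consider the case in which a set $J$ of $k\ge1$ links in the state $\sigma$ moves to $Q$ and all other links stay. The map
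\begin{equation*}
\Lambda(X)=\frac1k\sum_{i,j\in J,\ i\ne j}H_{ij}XH_{ij}^H
\end{equation*}
is compatible, as one sees by averaging the definitions of $\bar B_i$ and $C_j$ over $J$. Also, $B_\Lambda$ is the average of $B_i$ over $i\in J$. In \eqref{eq:master}, discard the losses outside $J$ and use the convexity of $\ell_K$. The change in $f$ is then at least $k[\varphi_{\ICT}(Q;\sigma)+w\ell_K(S,B_\Lambda)]\ge k\cE(Q;\sigma)$.
\end{IEEEproof}

Thus $\cE(Q;\sigma)$ is also the worst-case gain per link, over all networks, when links in the state $\sigma$ move together to $Q$.

\subsection{Minimax Optimality}
\begin{theorem}[Minimax optimality of the ICT]
\label{thm:main}
Let $\sigma$ be any state, with any numbers of antennas and any ranks.

(i) Over $Q\succeq0$, the functions $\cE(\cdot\,;\sigma)$ and $\varphi_{\ICT}(\cdot\,;\sigma)$ have the same supremum and the same set of maximizers.

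(ii) Suppose that $C\succ0$ and that the step \eqref{eq:step} lies in $\cQ$. Then every valid rule and every certified update satisfy
\begin{equation*}
\varphi(Q;\sigma)\le\varphi_{\ICT}(Q^+;\sigma),\qquad g(\sigma)\le\varphi_{\ICT}(Q^+;\sigma).
\end{equation*}
Equality requires $Q=Q^+$ and $u(\sigma)=Q^+$, respectively.

(iii) Let $\nabla=wH^H(\bar B+\bar S)^{-1}H-C$, which is the gradient of $f$ in the covariance of the link. If $\nabla\preceq0$ or $\nabla\bar Q=0$, then $\cE=\varphi_{\ICT}$ for all $Q\succeq0$. Hence $\varphi(\cdot\,;\sigma)\le\varphi_{\ICT}(\cdot\,;\sigma)$ for every valid rule.
\end{theorem}

The condition $\nabla\bar Q=0$ says that $f$ is stationary in the precoder of the link. The proof needs a normal form and two lemmas.

Let $r=\rank\bar S$, and let $\gamma_1,\dots,\gamma_r$ be the non-zero eigenvalues of $\bar B^{-1}\bar S$. Put $T_0=\diag(\gamma_1,\dots,\gamma_r)$, $B_0=(I+T_0^{-1})^{-1}$ and $S_0=T_0-B_0\succ0$. The envelope is invariant under \eqref{eq:cong}, since $G_l$ can be replaced by $PG_l$. Diagonalizing $\bar B$ and $\bar S$ simultaneously and rescaling, we may therefore assume that
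\begin{equation*}
\bar B=\diag(B_0,I),\quad\bar S=\diag(S_0,0),\quad K=\diag(I_r,0).
\end{equation*}
Let $\hat H$ consist of the first $r$ rows of $H$, let $H_2$ consist of the others, and put $\hat S=\hat HQ\hat H^H$. Then $\hat H\bar Q\hat H^H=S_0$, $H_2\bar Q=0$ and $\Phi(K,S)=\Phi(I,\hat S)$. The first lemma removes the receive dimensions that carry no price.

\begin{lemma}[Reduction]
\label{lem:reduce}
Let $\hat\Lambda$ be a completely positive map into the $r\times r$ matrices, with $\hat\Lambda(\bar Q)\prec B_0$ and $w\hat\Lambda^*(I)\preceq C$. Then for all $Q\succeq0$,
\begin{equation*}
\cE(Q;\sigma)\le\varphi_{\ICT}(Q;\sigma)+w\,\ell_I\big(\hat S,\,B_0+\hat\Lambda(Q-\bar Q)\big).
\end{equation*}
If $r=0$, then $\cE=\varphi_{\ICT}$.
\end{lemma}

The second lemma constructs the worst-case network. It gives one interference map that makes the ICT bound exact at two prescribed signal covariances, which need not commute.

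\begin{lemma}[Two-point interpolation]
\label{lem:interp}
Let $T_0,T_1\succ0$ be $r\times r$ matrices. For $k=0,1$, put $B_k=(I+T_k^{-1})^{-1}$ and $S_k=T_k-B_k$. There exist a completely positive map $\Gamma$, a matrix $N\succ0$ and a number $\alpha<1$ such that $B(S)=N+\Gamma(S)$ satisfies:

(a) $B(S_k)=B_k$ for $k=0,1$;

(b) $\Gamma^*(I)\preceq T_k^{-1}$ for $k=0,1$;

(c) $d(B(S)\|B_1)\le\alpha\,d(B(S)+S\|T_1)$ for all $S\succeq0$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:reduce} and \ref{app:interp}. Note that $B_k^{-1}-T_k^{-1}=I$, so that $\ell_I(S_k,B_k)=0$ by Theorem~\ref{thm:ict}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} we may assume that $r\ge1$. Put $D=C/w$ and $F(Q)=\Phi(I,\hat S)-\tr(DQ)$, so that $\varphi_{\ICT}=w[F(Q)-F(\bar Q)]$. Recall that $\cE\ge\varphi_{\ICT}$.

(i) If some $x\in\ker D$ has $\hat Hx\ne0$, then $F(txx^H)\to\infty$ as $t\to\infty$. Both suprema are then infinite, and neither is attained. Otherwise $\hat H^H=D^{1/2}Z$ with $Z=(D^\dagger)^{1/2}\hat H^H$, and $Z$ is injective because $\hat H$ has rank $r$. Put
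\begin{equation*}
T_1=Z^HZ=\hat HD^\dagger\hat H^H\succ0,\qquad\Delta=D-\hat H^HT_1^{-1}\hat H .
\end{equation*}
Since $ZT_1^{-1}Z^H$ is an orthogonal projection, $\Delta\succeq0$.

Apply Lemma~\ref{lem:interp} to $(T_0,T_1)$, and set $\hat\Lambda(X)=\Gamma(\hat HX\hat H^H)$. By (a), $\hat\Lambda(\bar Q)=B_0-N\prec B_0$. By (b), $\hat\Lambda^*(I)\preceq\hat H^HT_1^{-1}\hat H\preceq D$. Hence Lemma~\ref{lem:reduce} applies.

For $Q\succeq0$, let $B=B_0+\hat\Lambda(Q-\bar Q)=B(\hat S)$ and $T=B+\hat S$. Using $I+T_1^{-1}=B_1^{-1}$ and then (c), we obtain
\begin{align}
&F(Q)+\ell_I(\hat S,B)\notag\\
&=\log\frac{\det T}{\det B}+\tr B-\tr\big(T_1^{-1}(T-B)\big)-\tr(\Delta Q)\notag\\
&=\log\det(I+T_1)+d(B\|B_1)-d(T\|T_1)-\tr(\Delta Q)\label{eq:key}\\
&\le\log\det(I+T_1)-(1-\alpha)\,d(T\|T_1).\label{eq:key2}
\end{align}
Therefore $\cE(Q;\sigma)\le v$ for all $Q\succeq0$, where $v=w[\log\det(I+T_1)-F(\bar Q)]$.

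The matrix $Q_1=D^\dagger\hat H^HT_1^{-1}S_1T_1^{-1}\hat HD^\dagger\succeq0$ satisfies $\hat HQ_1\hat H^H=S_1$ and $\tr(\Delta Q_1)=0$. At $Q_1$ we thus have $B=B_1$, $T=T_1$ and zero loss, and \eqref{eq:key} gives $\varphi_{\ICT}(Q_1;\sigma)=v$. So both suprema equal $v$, and every maximizer of $\varphi_{\ICT}$ maximizes $\cE$.

Conversely, let $\cE(Q;\sigma)=v$. Then \eqref{eq:key2} forces $T=T_1$, and (c) forces $B=B_1$. Hence $\hat S=S_1$, the loss vanishes, and Lemma~\ref{lem:reduce} gives $\varphi_{\ICT}(Q;\sigma)=v$.

(ii) Combine (i) with Theorem~\ref{thm:env}(i) and Proposition~\ref{prop:step}.

(iii) We first show that $A=\hat H^HT_0^{-1}\hat H$ satisfies $A\preceq D$. In the normal form, $\nabla/w=A+H_2^HH_2-D$, which settles the case $\nabla\preceq0$. If $\nabla\bar Q=0$, then $A\bar Q=D\bar Q$. Since $\hat H\bar Q$ has rank $r$, every vector can be written as $x=y+z$ with $y$ in the range of $\bar Q$ and $\hat Hz=0$. Then $(D-A)y=0$ and $Az=0$, so $x^H(D-A)x=z^HDz\ge0$.

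Now fix $Q\succeq0$ and $\epsilon\in(0,1)$. Apply Lemma~\ref{lem:interp} with $T_1=\rhof(S_1)$, where $S_1=(1-\epsilon)\hat S+\epsilon S_0\succ0$. This agrees with the notation of the lemma, since $T_1-B_1=S_1$. Set $\hat\Lambda(X)=(1-\epsilon)\Gamma(\hat HX\hat H^H)$. Then $\hat\Lambda(\bar Q)\prec B_0$, and (b) with $k=0$ gives $\hat\Lambda^*(I)\preceq A\preceq D$. Moreover,
\begin{equation*}
B_0+\hat\Lambda(Q-\bar Q)=B_0+\Gamma(S_1-S_0)=B_1 .
\end{equation*}
Since $\hat S\preceq S_1/(1-\epsilon)$, we have $R(\hat S,B_1)\le R(S_1,B_1)-r\log(1-\epsilon)$. Together with $\ell_I(S_1,B_1)=0$, this gives
\begin{equation*}
\ell_I(\hat S,B_1)\le\Phi(I,S_1)-\Phi(I,\hat S)-r\log(1-\epsilon).
\end{equation*}
The right-hand side tends to zero with $\epsilon$, and Lemma~\ref{lem:reduce} completes the proof.
\end{IEEEproof}

The proof of (i) exhibits a saddle point. Up to the limits taken in Lemmas~\ref{lem:pad} and \ref{lem:reduce}, there is one network in which the ICT step gains exactly what it certifies and no other common step gains more.

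\subsection{Other Power Models and the Asymptotic Rate}
The feasibility hypothesis of Theorem~\ref{thm:main}(ii) disappears in two standard models, in which every $\cQ_j$ is the whole positive semidefinite cone.
\begin{itemize}
\item \emph{Power cost.} The objective is $f(\mathbf Q)-\eta\sum_j\tr Q_j$, where $\eta>0$ is a parameter of the network.
\item \emph{Network-wide budget.} The anchor has total power $P$, and the covariances are rescaled to this total after each step. The objective is $f(P\mathbf Q/\tau)$, where $\tau=\sum_j\tr Q_j>0$. Here we put $\eta=P^{-1}\sum_iw_i\tr(K_iN_i)$.
\end{itemize}
In both models the state reports the total price $C_j+\eta I$ in place of $C_j$, and Definition~\ref{def:rule} refers to the new objective. In the second model, \eqref{eq:step} followed by rescaling is the Dual Link algorithm \cite{Li16}.

\begin{corollary}
\label{cor:models}
In both models, $\varphi_{\ICT}$ is valid. In every state with a positive definite total price, every valid rule satisfies $\varphi(Q;\sigma)\le\varphi_{\ICT}(Q^+;\sigma)$, with equality only if $Q=Q^+$.
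\end{corollary}

The proof is given in Appendix~\ref{app:models}. The next corollary extends the comparison of asymptotic rates in \cite[Prop.~6]{Khan26} from the benchmarks to all smooth valid rules.

\begin{corollary}
\label{cor:rate}
Consider single-antenna links with non-zero direct channels and interval constraints. Let $\mathbf p^\star>0$ be a Karush--Kuhn--Tucker point, and freeze the links that lie at an endpoint. Suppose that $\nabla^2f(\mathbf p^\star)\prec0$ in the remaining coordinates. Let $\varphi$ be a valid rule whose surrogate is jointly twice continuously differentiable in the point and the anchor near $(\mathbf p^\star,\mathbf p^\star)$. Then the Jacobian of its local MM map at $\mathbf p^\star$ has spectral radius at least that of the ICT.
\end{corollary}
\begin{IEEEproof}
Let $W_\varphi$ be the Hessian of the surrogate at $\mathbf p^\star$. Minorization gives $W_\varphi\preceq\nabla^2f\prec0$, and the gradients of the surrogate and of $f$ agree at every nearby anchor. As in \cite{Khan26}, implicit differentiation gives the Jacobian $I-W_\varphi^{-1}\nabla^2f$, whose spectral radius is
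\begin{equation*}
1-\min_{x\ne0}\frac{x^T(-\nabla^2f)x}{x^T(-W_\varphi)x}.
\end{equation*}
Every free link has $\nabla=0$. Theorem~\ref{thm:main}(iii) therefore gives $\varphi\le\varphi_{\ICT}$ for these links, with equality at the anchor. Hence $W_\varphi\preceq W_{\ICT}$, and the claim follows.
\end{IEEEproof}

\section{Binding Per-Link Budgets}
\label{sec:binding}
It remains to ask whether the hypotheses of Theorem~\ref{thm:main}(ii) and (iii) can be dropped under per-link constraints. We show that they cannot, and then prove a statement that holds in every state.

\subsection{The Exact Envelope for Single-Antenna Links}
\begin{proposition}
\label{prop:siso}
Consider a single-antenna state with $H\ne0$, power $\bar p>0$ and $\gamma=\bar S/\bar B$. Put $\nu=p/\bar p$, $\rho=\rhof(K|H|^2p)$ and $\rho^+=wK|H|^2/C\in(0,\infty]$. If
\begin{equation}
1+\rho^+\le(1+\gamma)(1+\rho),
\label{eq:crit}
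\end{equation}
then $\cE(p;\sigma)=\varphi_{\ICT}(p;\sigma)$. Otherwise,
\begin{equation}
\frac{\cE(p;\sigma)}w=\log\Big(1+\frac{\gamma\nu}{1+(\nu-1)\gamma/\rho^+}\Big)-\log(1+\gamma),
\label{eq:sisoenv}
\end{equation}
and $\cE(p;\sigma)>\varphi_{\ICT}(p;\sigma)$ unless $p=\bar p$. On every compact interval of powers, $\cE$ and $\varphi_{\ICT}$ have the same unique maximizer.
\end{proposition}

The proof is given in Appendix~\ref{app:siso}. Thus, in power control, the clipped ICT step maximizes the worst-case gain even when the budget binds. On the other hand, if $\rho^+>\gamma$, then \eqref{eq:crit} fails for small $p$, and by Theorem~\ref{thm:env}(ii) some valid rule exceeds the ICT there.

\begin{remark}[A finite rule outside the family]
Valid rules that exceed the ICT need not take the value $-\infty$. Fix $\epsilon\in(0,1)$, let $\|\cdot\|_*$ be the nuclear norm, and consider
\begin{multline*}
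\max_{|\delta|\le\epsilon}w\big[\Phi((1+\delta)K,S)-(1+\delta)\tr(K\bar B)-R(\bar S,\bar B)\big]\\
-\tr\big(C(Q-\bar Q)\big)-\epsilon\big\|C^{1/2}(Q-\bar Q)C^{1/2}\big\|_* .
\end{multline*}
This vanishes at the anchor by \eqref{eq:ict}. To see that it is valid, apply \eqref{eq:ict} at each receiver with the price $(1+\delta_i)K_i$. This changes $C_j$ by a matrix between $-\epsilon C_j$ and $\epsilon C_j$, and the last term covers that change. For a single-antenna link with $C=0$ and $\bar S>0$, the bracket has non-zero derivative at $\delta=0$ whenever $p\ne\bar p$, so the rule exceeds $\varphi_{\ICT}$.
\end{remark}

\begin{remark}[Several antennas]
With several antennas and a binding budget, the maximizers can differ too. Take $H=\bar B=I_2$, $C=0$, the budget $\tr Q\le P$, and $\bar Q\succ0$ with distinct eigenvalues. Only $\Lambda=0$ is compatible, so $\cE$ equals $w\log\det(I+Q)$ up to a constant and is maximized at $(P/2)I$. At that point, the gradient of $\Phi(K,\cdot)$ has the eigenvalues $\kappa/\rhof(\kappa P/2)$, where $\kappa$ runs over the two distinct eigenvalues of $K$. This expression is strictly increasing in $\kappa$. The gradient is therefore not a multiple of $I$, and $(P/2)I$ does not maximize $\varphi_{\ICT}$.
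\end{remark}

\subsection{Rigidity}
For $c>0$, define the \emph{elementary state}
\begin{equation*}
\sigma_c=(1,1,1,1,c,[0,1+p_c]),\qquad p_c=\frac1{c(1+2c)}.
\end{equation*}
By \eqref{eq:step}, $p_c$ is the ICT step in this state, and it takes every value in $(0,\infty)$. By Theorem~\ref{thm:main}(ii), $g_c=\varphi_{\ICT}(p_c;\sigma_c)$ is the largest ascent that can be certified there.

\begin{theorem}[Rigidity]
\label{thm:rigid}
(i) If a valid rule satisfies $\varphi(p_c;\sigma_c)\ge g_c$ for all $c>0$, then $\varphi(Q;\sigma)\le\varphi_{\ICT}(Q;\sigma)$ for every state $\sigma$ and every $Q\in\cQ$.

(ii) If a certified update satisfies $g(\sigma_c)\ge g_c$ for all $c>0$, then $g(\sigma)\le\varphi_{\ICT}(u(\sigma);\sigma)$ for every state $\sigma$.
\end{theorem}
\begin{IEEEproof}
Fix $\sigma$, $Q$ and $\epsilon>0$; in (ii), take $Q=u(\sigma)$. By Theorem~\ref{thm:ict}, there is $B\succ0$ with $w\ell_K(S,B)<\epsilon$. We build a network in which elementary links, by taking their ICT steps, change the interference of a main link from $\bar B$ to $B$ and incur no loss themselves.

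Diagonalize simultaneously, so that $\bar B=\sum_ax_ax_a^H$ and $B=\sum_a\nu_ax_ax_a^H$ with $\nu_a>0$. If $\nu_a=1$, put $\alpha_a=0$. For every other $a$, choose $c=c(a)$ such that $\nu_a$ lies strictly between $1$ and $p_c$, and put $\alpha_a=(\nu_a-1)/(p_c-1)\in(0,1)$. For this $a$, take $k$ pairs of single-antenna links with unit weight, direct channel and power, and with feasible set $[0,1+p_c]$. The two links of a pair interfere with each other with power gain $\theta=c/(1+c)$ and have noise power $1-\theta$. Each of these $2k$ links reaches the main receiver through the channel $\sqrt{\alpha_a/(2k)}\,x_a$. The main receiver has the noise covariance $\sum_a(1-\alpha_a)x_ax_a^H\succ0$, and the main transmitter interferes with none of the pairs.

At the anchor, the main link sees $\bar B$. Each link of a pair sees interference-plus-noise power $1$ and pays $\theta/2+w\alpha_ax_a^HKx_a/(2k)$, which is less than $c$ for large $k$. By Lemma~\ref{lem:pad}, we can therefore put the main link in the state $\sigma$ and each pair in its state $\sigma_c$, with a padding loss below $\epsilon$.

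Now move the main link to $Q$ and each elementary link to its $p_c$. The main link sees $B$. An elementary link sees $b=1+\theta(p_c-1)=2/(1+2c)$. Since $b+p_c=1/c$, we have $1/b-1/(b+p_c)=1/2$, which is its price at the anchor. Its loss is therefore zero. By \eqref{eq:master}, $f$ changes by at most
\begin{equation*}
\varphi_{\ICT}(Q;\sigma)+\sum g_c+2\epsilon,
\end{equation*}
where the sum runs over the elementary links.

In (i), validity bounds this change from below by $\varphi(Q;\sigma)+\sum g_c$. In (ii), Theorem~\ref{thm:main}(ii) forces $u(\sigma_c)=p_c$, so the move is the one that the update prescribes, and the change is at least $g(\sigma)+\sum g_c$. Letting $\epsilon\to0$ proves both parts.
\end{IEEEproof}

\begin{corollary}
\label{cor:nogreatest}
The ICT rule is a maximal element of the set of valid rules, ordered pointwise. This set has no greatest element.
\end{corollary}
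\begin{IEEEproof}
By Theorem~\ref{thm:rigid}(i), a valid rule with $\varphi\ge\varphi_{\ICT}$ equals $\varphi_{\ICT}$. A greatest rule would therefore equal $\varphi_{\ICT}$. By Theorem~\ref{thm:env} it would also equal $\cE$, which contradicts Proposition~\ref{prop:siso}.
\end{IEEEproof}

\section{Conclusion}
\label{sec:concl}
The tightness of the interference-conjugate transform extends to any number of streams, and its optimality does not depend on restricting attention to interference-linear bounds. Among all local methods, its step is the unique minimax step whenever that step is unconstrained, and its surrogate is the tightest at stationary anchors. No surrogate is the tightest in every state, but the ICT is the tightest among those that are optimal for elementary single-antenna links.

The results have three limitations. (i) They concern methods that see only the state. A method may do better if it also knows the individual cross channels, the size of the network, the noise level separately from the interference, or the power price separately from the interference price. (ii) The results bound the guaranteed ascent of one step and the local rate of MM methods. They do not cover extrapolation or a network-wide line search, and they do not compare the stationary points that different methods reach. (iii) They are worst-case statements, and we report no simulations.

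\appendices
\section{Proof of Lemma~\ref{lem:reduce}}
\label{app:reduce}
For $t>0$, let $\Lambda_t(X)=\diag\big(\hat\Lambda(X),\,tH_2XH_2^H\big)$. This map is completely positive. It is compatible, because $H_2\bar Q=0$ and $\Lambda_t^*(K)=\hat\Lambda^*(I)$. With $\hat B=B_0+\hat\Lambda(Q-\bar Q)$, we have $B_{\Lambda_t}=\diag(\hat B,\,I+tH_2QH_2^H)$. Hence $\tr(KB_{\Lambda_t})=\tr\hat B$ and
\begin{equation*}
R(S,B_{\Lambda_t})=\log\det\big(I+Q^{1/2}\hat H^H\hat B^{-1}\hat HQ^{1/2}+E_t\big),
\end{equation*}
where $E_t=Y^H(I+tYY^H)^{-1}Y$ and $Y=H_2Q^{1/2}$. Since $0\preceq E_t\preceq I/t$, the rate tends to $R(\hat S,\hat B)$ as $t\to\infty$. As $\Phi(K,S)=\Phi(I,\hat S)$, the loss tends to $\ell_I(\hat S,\hat B)$. For $r=0$ the first block is absent, and the loss tends to zero.

\section{Proof of Lemma~\ref{lem:interp}}
\label{app:interp}
\emph{Step 1: an affine map that sends $T_k$ to $B_k$.} Choose invertible $X$ and $Y$ such that
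\begin{align*}
T_0&=XX^H,& T_1&=X\diag(t_j)X^H,\\
B_0&=YY^H,& B_1&=Y\diag(b_j)Y^H,
\end{align*}
with both $(t_j)$ and $(b_j)$ in decreasing order. The matrices
\begin{equation*}
E=T_0^{1/2}(T_1^{-1}-T_0^{-1})T_0^{1/2},\quad E'=B_0^{1/2}(B_1^{-1}-B_0^{-1})B_0^{1/2}
\end{equation*}
have the increasingly ordered eigenvalues $1/t_j-1$ and $1/b_j-1$. Since $B_1^{-1}-B_0^{-1}=T_1^{-1}-T_0^{-1}$, we have $E'=AEA^H$ with $A=B_0^{1/2}T_0^{-1/2}$. The singular values of $A$ lie in $(0,1)$, because $0\prec B_0\prec T_0$. Ostrowski's theorem gives $1/b_j-1=\theta_j(1/t_j-1)$ with $\theta_j\in(0,1)$.

Thus either $b_j=t_j=1$, or $b_j$ lies strictly between $1$ and $t_j$. In both cases, $b_j=1-c_j+c_jt_j$ for some $c_j\in[0,1)$. Put
\begin{equation*}
G=Y\diag(\sqrt{c_j})X^{-1},\qquad N_0=Y\diag(1-c_j)Y^H\succ0 .
\end{equation*}
Then
\begin{equation}
B_k=GT_kG^H+N_0,\qquad k=0,1.
\label{eq:affine}
\end{equation}

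\emph{Step 2: solving for the interference.} By \eqref{eq:affine}, $GT_0G^H\prec B_0\prec T_0$, so the spectral radius of $G$ is less than one. Define
\begin{equation*}
\Gamma(S)=\sum_{l\ge1}G^lS(G^l)^H,\qquad N=N_0+\Gamma(N_0)\succ0 .
\end{equation*}
The map $\Gamma$ is completely positive. By Choi's theorem \cite{Choi75}, every such map on matrices is a finite sum of congruences, as required in Section~\ref{sec:local}. For each $S$, the matrix $B(S)=N+\Gamma(S)$ is the unique solution of the Stein equation
\begin{equation}
B=G(B+S)G^H+N_0 .
\label{eq:stein}
\end{equation}
Since $B_k+S_k=T_k$, comparing \eqref{eq:stein} with \eqref{eq:affine} proves (a). Lemma~\ref{lem:dpi}, applied to \eqref{eq:stein} and to \eqref{eq:affine} with $k=1$, proves (c). The constant $\alpha=\|B_1^{-1/2}GT_1^{1/2}\|^2<1$ does not depend on $S$.

\emph{Step 3: the price.} By \eqref{eq:affine}, $\|B_k^{-1/2}GT_k^{1/2}\|\le1$, and so $G^HB_k^{-1}G\preceq T_k^{-1}$. Substituting $B_k^{-1}=I+T_k^{-1}$ gives
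\begin{equation*}
G^HG\preceq T_k^{-1}-G^HT_k^{-1}G .
\end{equation*}
Multiply by $(G^l)^H$ on the left and by $G^l$ on the right, and sum over $l\ge0$. The left-hand side sums to $\Gamma^*(I)$, and the right-hand side telescopes to $T_k^{-1}$. This proves (b).

\section{Proof of Corollary~\ref{cor:models}}
\label{app:models}
With a power cost, validity follows directly from \eqref{eq:master}. With a network-wide budget, the scale invariance of $R$ gives
\begin{equation*}
f(P\mathbf Q/\tau)=\sum_iw_iR\big(S_i,\ B_i+(\tau/P-1)N_i\big).
\end{equation*}
The derivation of \eqref{eq:master} then produces the extra term $-\eta(\tau-P)=-\eta\sum_j\tr(Q_j-\bar Q_j)$, which is absorbed into the total prices.

For the converse, it suffices by Theorem~\ref{thm:main}(i) and Proposition~\ref{prop:step} to show that $\varphi\le\cE$ in a state with total price $C\succ0$. Let $\Lambda$ be compatible. Replacing $\Lambda$ by $(1-\epsilon)\Lambda$ and using the continuity of the loss, we may assume that $E=C-w\Lambda^*(K)\succ0$.

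Build the network in the proof of Theorem~\ref{thm:env}(i), with $M$ large and fixed, but pad with the columns of $(E-\eta I)^{1/2}$ for a small $\eta>0$. In the second model, also add an isolated link with zero direct channel, and choose its power so that $P=\eta^{-1}\sum_iw_i\tr(K_iN_i)$. The padding links keep this sum bounded away from zero, so the choice is possible for small $\eta$, and $P\to\infty$ as $\eta\to0$.

In both models the $k$ copies now have total price $C$. Move them to $Q$. All other links stay at their anchors and contribute zero to the surrogate, whatever their states are. As $\eta\to0$, the power cost vanishes in the first model and $\tau/P\to1$ in the second. The change in the objective therefore converges to its value in the proof of Theorem~\ref{thm:env}(i), and $\varphi(Q;\sigma)\le\cE(Q;\sigma)$ follows as it did there.

\section{Proof of Proposition~\ref{prop:siso}}
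\label{app:siso}
Normalize $K=1$ by \eqref{eq:cong}. Then
\begin{equation*}
\bar B=\frac\gamma{1+\gamma},\qquad\bar S=\frac{\gamma^2}{1+\gamma},\qquad S=\frac{\rho^2}{1+\rho}.
\end{equation*}
The compatible maps give $B_\Lambda=\bar B+\theta(S-\bar S)$ with $0\le\theta\le1/\rho^+$ and $\theta<1/\gamma$. At $p=\bar p$ both formulas for $\cE$ give zero, so let $p\ne\bar p$.

For $p>0$, the loss is strictly convex in $\theta$. It vanishes exactly when $B_\Lambda=\rho/(1+\rho)$, that is, at
\begin{equation*}
\theta^\star=\frac1{(1+\gamma)(1+\rho)-1}<\frac1\gamma .
\end{equation*}
For $p=0$, the loss is $\bar B-\theta\bar S$, which decreases to zero as $\theta$ increases to $\theta^\star=1/\gamma$. In both cases, the infimum of the loss is zero if and only if $\theta^\star\le1/\rho^+$, which is \eqref{eq:crit}.

If \eqref{eq:crit} fails, then $\rho^+>\gamma$, and the infimum is positive and is attained at $\theta=1/\rho^+$. There $w\Lambda^*(K)=C$, so \eqref{eq:env} reduces to $w[R(S,B_\Lambda)-R(\bar S,\bar B)]$, which is \eqref{eq:sisoenv}.

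The function \eqref{eq:sisoenv} is strictly increasing in $p$, because $\gamma/\rho^+<1$. If $C=0$, it equals $\cE$ everywhere, and $\varphi_{\ICT}$ is strictly increasing as well. If $C>0$, then $\varphi_{\ICT}$ is strictly concave, and its maximizer $p^+$ satisfies $\rho=\rho^+$. In this case \eqref{eq:crit} fails exactly on a possibly empty interval $[0,p_0)$ with $p_0<p^+$. If $p_0>0$, the two formulas agree at $p_0$, where $\theta^\star=1/\rho^+$. Hence $\cE$, like $\varphi_{\ICT}$, increases strictly up to $p^+$ and decreases strictly afterwards, and the last claim follows.

\begin{thebibliography}{99}
\bibitem{LuoZhang08} Z.-Q. Luo and S. Zhang, ``Dynamic spectrum management: Complexity and duality,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~2, no.~1, 2008.

\bibitem{Christensen08} S. S. Christensen, R. Agarwal, E. de Carvalho, and J. M. Cioffi, ``Weighted sum-rate maximization using weighted MMSE for MIMO-BC beamforming design,'' \emph{IEEE Trans. Wireless Commun.}, vol.~7, no.~12, 2008.

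\bibitem{Shi11} Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, ``An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel,'' \emph{IEEE Trans. Signal Process.}, vol.~59, no.~9, 2011.

\bibitem{ShenYuI} K. Shen and W. Yu, ``Fractional programming for communication systems---Part I: Power control and beamforming,'' \emph{IEEE Trans. Signal Process.}, vol.~66, no.~10, 2018.

\bibitem{ShenMFP19} K. Shen, W. Yu, L. Zhao, and D. P. Palomar, ``Optimization of MIMO device-to-device networks via matrix fractional programming: A minorization--maximization approach,'' \emph{IEEE/ACM Trans. Netw.}, vol.~27, no.~5, 2019.

\bibitem{Jiao26a} Z. Jiao, X. Yi, S. Jin, and G. Caire, ``Rethinking fractional programming for joint uplink scheduling and power control in multicell wireless networks,'' arXiv:2607.01769, 2026.

\bibitem{YangZhao26} Yang and Zhao, the XMMSE algorithm, 2026, cited here as described in \cite{Jiao26b} and \cite{Khan26}.

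\bibitem{Jiao26b} Z. Jiao, X. Yi, S. Jin, and G. Caire, ``Surrogate-enhanced fractional programming for MIMO device-to-device interference networks,'' arXiv:2609.36586, 2026.

\bibitem{Khan26} A. Khan, ``The interference-conjugate transform: The tightest interference-linear surrogate for power control, scheduling and beamforming in wireless networks,'' arXiv:2610.37794, 2026.

\bibitem{DiggaviCover01} S. N. Diggavi and T. M. Cover, ``The worst additive noise under a covariance constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, no.~7, 2001.

\bibitem{Gao14} J. Gao, S. A. Vorobyov, and H. Jiang, ``Efficient strategies for single/multi-target jamming on MIMO Gaussian channels,'' arXiv:1401.3569, 2014.

\bibitem{ChenYou13} L. Chen and S. You, ``The weighted sum rate maximization in MIMO interference networks: The minimax Lagrangian duality and algorithm,'' arXiv:1309.4034, 2013.

\bibitem{Yu06} W. Yu, ``Uplink-downlink duality via minimax duality,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, 2006.

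\bibitem{Li16} X. Li, S. You, L. Chen, A. Liu, and Y. Liu, ``Dual link algorithm for the weighted sum rate maximization in MIMO interference channels,'' arXiv:1604.00926, 2016.

\bibitem{Huang06} J. Huang, R. A. Berry, and M. L. Honig, ``Distributed interference compensation for wireless networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~24, no.~5, 2006.

\bibitem{Alvarado13} A. Alvarado, G. Scutari, and J.-S. Pang, ``A new distributed DC-programming method and its applications,'' arXiv:1308.3521, 2013.

\bibitem{Aggarwal09} V. Aggarwal, Y. Liu, and A. Sabharwal, ``Sum-capacity of interference channels with a local view: Impact of distributed decisions,'' arXiv:0910.3494, 2009.

\bibitem{HornJohnson} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge Univ. Press, 2013.

\bibitem{Choi75} M.-D. Choi, ``Completely positive linear maps on complex matrices,'' \emph{Linear Algebra Appl.}, vol.~10, no.~3, 1975.
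\end{thebibliography}

\end{document}
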